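\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\okappa}{\overline\kappa}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dive}{div}

\title[Exponential convergence of planar area-preserving flat flows]
{An Elementary Proof of the Exponential Convergence of Area-Preserving Flat Flows in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
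Julin, Morini, Ponsiglione and Spadaro proved that every flat flow solution of the
planar area-preserving curvature flow converges exponentially fast to a union of
equal disjoint disks. We give a short proof of this theorem and of its analogue for
the periodic Mullins--Sekerka flow. The underlying quantitative Alexandrov inequality
is obtained, with a universal constant, from two integral identities. Neither normal
graphs nor density estimates are used in the argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour for large times of two planar evolutions which
decrease the perimeter and keep the area fixed. The first is the area-preserving
curvature flow
\begin{equation}\label{eq:MCF}
V_t=\okappa_{E_t}-\kappa_{E_t}\qquad\text{on }\pa E_t\subset\R^2,
\end{equation}
where $V_t$ is the outer normal velocity, $\kappa_{E_t}$ is the curvature (positive
for disks) and $\okappa_{E_t}$ is its mean over $\pa E_t$. The second is the
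two-phase Mullins--Sekerka flow in $\T^2=\R^2/\Z^2$,
\begin{equation}\label{eq:MS}
V_t=[\pa_\nu u_t]\ \text{ and }\ u_t=\kappa_{E_t}\ \text{ on }\pa E_t,
\qquad \Delta u_t=0\ \text{ in }\T^2\setminus\pa E_t,
\end{equation}
where the bracket is the jump across $\pa E_t$. Convergence to a disk is classical
for \eqref{eq:MCF} with convex data \cite{Gage}, and for both flows with nearly
round data \cite{Chen,ES}. General data may produce singularities, and one then works
with \emph{flat flows}. These are the limits of the minimizing movement schemes of
\cite{ATW,LS}, which were adapted to \eqref{eq:MCF} in \cite{MSS}.

For flat flows of \eqref{eq:MCF}, convergence to a union of disks up to translations
of the components is due to Julin and Niinikoski \cite{JN}. At a fixed time step,
exponential convergence is due to Morini, Ponsiglione and Spadaro \cite{MPS}. The
full result, for both equations, was proved by Julin, Morini, Ponsiglione and Spadaro
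\cite{JMPS}. Their method has since been carried over to anisotropic and crystalline
energies \cite{KK,Kim}, to arbitrary data in $\T^2$ \cite{ADK} and, under additional
assumptions, to three dimensions \cite{JMOS}. Our purpose is to prove the three main
theorems of \cite{JMPS} by more elementary means.

\subsection{Statement of the main results}

We write $P(E)$ for the perimeter of $E$, $|E|$ for its area and $D_r(x)$ for an open
disk. Given $m>0$ and an integer $d\ge1$, we set $P_d=2\sqrt{\pi md}$. This is the
perimeter of $d$ equal disjoint disks of total area $m$. We begin with the geometric
inequality.

\begin{theorem}\label{thm:alex}
Let $E\subset\R^2$ be a bounded open set of class $C^2$ with $|E|=m>0$. Then for
every $\lambda\in\R$
\begin{equation}\label{eq:alex}
\min_{d\ge1}|P(E)-P_d|\le \frac{P(E)}3\,\|\kappa_E-\lambda\|_{L^1(\pa E)}^2
\le\frac{P(E)^2}3\,\|\kappa_E-\lambda\|_{L^2(\pa E)}^2 .
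\end{equation}
If moreover $P(E)\le M$ and $P_d\le P(E)\le P_{d+1}-\delta_0$ with $\delta_0>0$, then
\[
P(E)-P_d\le \frac{M^2}3\max\Big\{1,\frac M{\delta_0}\Big\}
\|\kappa_E-\lambda\|_{L^2(\pa E)}^2 .
\]
\end{theorem}

For $\lambda=\okappa_E$ this contains \cite[Theorem 1.1]{JMPS}, which has the $L^2$
norm and a non-explicit constant. The proof given there excludes holes and small
components, writes each component as a normal graph over a circle, applies the
stability theorem of \cite{MPS}, and finally compares the radii. Kim and Kwon
\cite{KK} dispense with the stability theorem, but retain the other steps. For a
single curve, Nagasawa and Nakamura \cite{NN} had earlier obtained a quadratic $L^2$
bound by Fourier series, after noting that Minkowski's formula gives a linear one.

Our observation is that each boundary component is mapped by $\lambda x-\nu$ to a
closed curve of length $\int|\kappa-\lambda|$. The signed area of this curve is
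therefore quadratically small. By Steiner's formula, that area is \emph{linear} in
the area, length and turning number of the component. The estimate can thus be
summed over any number of components, with no smallness assumption.

The main result is the following, which is \cite[Theorem 1.2]{JMPS}.

\begin{theorem}\label{thm:MCF}
Let $\{E(t)\}_{t\ge0}$ be a flat flow for \eqref{eq:MCF}, where $E(0)\subset\R^2$ is
bounded, has finite perimeter and has area $m>0$. Then there are a union $E_\infty$
of $d$ disjoint open disks of radius $r$, with $d\pi r^2=m$, and a constant $C>1$
such that
\[
\sup_{x\in E(t)\Delta E_\infty}\dist(x,\pa E_\infty)+|P(E(t))-P(E_\infty)|
\le Ce^{-t/C}\qquad\text{for all }t\ge0.
\]
\end{theorem}

The disks may be tangent, and $C$ depends on the flow. We take from \cite{JMPS} the
plan of using \eqref{eq:alex} as a \L ojasiewicz inequality along the discrete
scheme, but its execution becomes shorter in three places.

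First, the velocity is bounded by the dissipation through a single comparison with
the level sets of the distance function (Lemma~\ref{lem:velocity}). This replaces the
density estimates and the covering argument of \cite{LS,MSS}. Second, we apply
\eqref{eq:alex} to the distance of the penalized energy from the whole set $\{P_d\}$,
and let the time step vanish before deriving the decay. Then there is no need to count
the steps that violate the area constraint, or to treat separately the flows that stop
in finite time. Third, one calibration (Lemma~\ref{lem:calibration}) serves both for
the perimeters and for the position of the boundary, so that no parametrization of
the evolving sets is required.

The same argument gives \cite[Theorem 1.3]{JMPS}.

\begin{theorem}\label{thm:MS}
Let $\{E(t)\}_{t\ge0}$ be a flat flow for \eqref{eq:MS}, where $E(0)\subset\T^2$ has
area $m\in(0,1)$ and $P(E(0))<2$. Then there are a set $E_\infty$ of area $m$ and a
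constant $C>1$ such that
\[
|E(t)\Delta E_\infty|+|P(E(t))-P(E_\infty)|\le Ce^{-t/C}\qquad\text{for all }t\ge0,
\]
and either $E_\infty$ or its complement is a finite union of equal disjoint open
disks.
\end{theorem}

Here the $L^1$ norm in \eqref{eq:alex} lets us replace the theorems of Sch\"atzle
\cite{Sch} and Meyers--Ziemer \cite{MZ}, used in \cite{JMPS,ADK}, by the trace
inequality on a graph.

Apart from textbook facts on curves and sets of finite perimeter \cite{Maggi}, we
quote only the existence, regularity and Euler--Lagrange equation of the minimizers
that define the two schemes. All estimates on the schemes are proved below.

\subsection{Structure of the paper}

Section~\ref{sec:2} contains the two identities and the proof of
Theorem~\ref{thm:alex}. In Section~\ref{sec:3} we define the flat flow for
\eqref{eq:MCF}, establish four short lemmas and prove Theorem~\ref{thm:MCF}. In
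Section~\ref{sec:4} we check that the Mullins--Sekerka scheme has the properties
needed to repeat that proof.

\section{The quantitative Alexandrov inequality in the plane}\label{sec:2}

Let $E\subset\R^2$ be a nonempty bounded open set of class $C^2$, with outer normal
$\nu$. Its boundary consists of finitely many Jordan curves $\Gamma_i$, of length
$L_i$, enclosing bounded regions $F_i$. Put $n_i=1$ if $\nu$ points out of $F_i$ on
$\Gamma_i$, and $n_i=-1$ otherwise. Then
\begin{equation}\label{eq:decomp}
\chi_E=\sum_i n_i\chi_{F_i}\qquad\text{a.e.},
\end{equation}
because both sides have compact support and the same distributional gradient. In
particular the signed areas $A_i=n_i|F_i|$ add up to $|E|$. We set $N=\sum_in_i$.

\begin{proposition}\label{prop:geo}
Let $\lambda\in\R$, $\e=\|\kappa_E-\lambda\|_{L^1(\pa E)}$ and $P=P(E)$. Then
\begin{align}
\big|P-2\lambda|E|\big|&\le \tfrac12P\e,\label{eq:lin}\\
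\big|P^2-4\pi N|E|\big|&\le \tfrac13P^2\e^2.\label{eq:quad}
\end{align}
If $\e\le1$, then $\lambda>0$, the boundary $\pa E$ has exactly $N$ components, each
of length at least $|E|/P$, and $E$ is covered by $N$ closed disks of radius
$(1+\e)/\lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{One curve.} Let $\e_i=\int_{\Gamma_i}|\kappa-\lambda|$.
Parametrize $\Gamma_i$ by arclength, so that $x'=\tau$, $\tau'=-\kappa\nu$ and
$\nu'=\kappa\tau$, and place the origin at $x(0)$. We have
\[
\int_{\Gamma_i}\nu=\int_{\Gamma_i}\kappa\nu=0,\qquad
\int_{\Gamma_i}\kappa=2\pi n_i,\qquad
\int_{\Gamma_i}x\cdot\nu=2A_i,\qquad
\int_{\Gamma_i}\kappa\,x\cdot\nu=L_i,
\]
the last because $(x\cdot\tau)'=1-\kappa\,x\cdot\nu$. Setting
$Y=\lambda x-\nu+\nu(0)$, we obtain the two identities
\[
\int_{\Gamma_i}(\kappa-\lambda)\,x\cdot\nu=L_i-2\lambda A_i,\qquad
\int_{\Gamma_i}(\kappa-\lambda)\,Y\cdot\nu=2(\lambda L_i-\lambda^2A_i-\pi n_i).
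\]
Since $Y'=(\lambda-\kappa)\tau$, the maps $x$ and $Y$ are closed curves through the
origin, of lengths $L_i$ and $\e_i$. Hence $|x|\le L_i/2$ and $|Y|\le\e_i/2$, and so
\begin{equation}\label{eq:onecurve}
|L_i-2\lambda A_i|\le\tfrac12L_i\e_i,\qquad
|\lambda L_i-\lambda^2A_i-\pi n_i|\le\tfrac14\e_i^2 .
\end{equation}

\textbf{Step 2.} \emph{Summation.} Adding \eqref{eq:onecurve} over $i$ gives
\eqref{eq:lin} and $\big|\lambda P-\lambda^2|E|-\pi N\big|\le\e^2/4$. Now
\eqref{eq:quad} follows from
\[
P^2-4\pi N|E|=\big(P-2\lambda|E|\big)^2+4|E|\big(\lambda P-\lambda^2|E|-\pi N\big),
\]
because $|E|\le P^2/(4\pi)\le P^2/12$.

\textbf{Step 3.} \emph{The case $\e\le1$.} By \eqref{eq:lin},
$0<\lambda\le P/|E|$. The inequality $|2\pi n_i-\lambda L_i|\le\e_i\le1$ then forces
$n_i=1$ and $L_i\ge1/\lambda\ge|E|/P$. Finally $|\lambda x+\nu(0)|=|Y+\nu|\le1+\e$ on
$\Gamma_i$. Thus $\Gamma_i$, and with it $F_i$, lies in a closed disk of radius
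$(1+\e)/\lambda$. By \eqref{eq:decomp} these disks cover $E$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:alex}}]
If $\e^2<3$, then \eqref{eq:quad} implies $N\ge1$ and
$|P-P_N|\le|P^2-P_N^2|/P\le P\e^2/3$. If $\e^2\ge3$, then
$0\le P-P_1\le P\e^2/3$. Together with the Cauchy--Schwarz inequality this proves
\eqref{eq:alex}. Under the additional assumptions, the left-hand side of
\eqref{eq:alex} is at least
$\min\{P-P_d,\delta_0\}\ge(P-P_d)\min\{1,\delta_0/M\}$.
\end{proof}

\section{Asymptotics of the area-preserving curvature flow}\label{sec:3}

We identify each set with the set of its points of density one, and write
$\sd_E(x)=\dist(x,E)-\dist(x,\R^2\setminus E)$. This function is $1$-Lipschitz. Let
$E_0=E(0)$, $m=|E_0|$ and $M=P(E_0)$. Given a time step $h>0$, one chooses
recursively a minimizer $E_k$ of
\[
F\longmapsto P(F)+\frac1h\int_F\sd_{E_{k-1}}\,dx+\frac1{\sqrt h}\big||F|-m\big| .
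\]
We recall from \cite[Section 3]{MSS} that minimizers exist, are bounded open sets of
class $C^2$, and satisfy, for some $\lambda_k\in\R$,
\begin{equation}\label{eq:EL}
\sd_{E_{k-1}}=h(\lambda_k-\kappa_{E_k})\ \text{ on }\pa E_k,
\qquad\text{with }|\lambda_k|=h^{-1/2}\text{ if }|E_k|\ne m.
\end{equation}
Set $E^{(h)}(t)=E_{\lfloor t/h\rfloor}$. A \emph{flat flow} is a family
$\{E(t)\}_{t\ge0}$ such that, for some $h_n\to0$, we have $E^{(h_n)}(t)\to E(t)$ in
$L^1$ for almost every $t$. By the equicontinuity in
Lemma~\ref{lem:abc}(c) below, the limit then exists for every $t\ge0$. As usual,
$E(t)$ denotes this limit.

We shall work with the quantities
\[
f_k=P(E_k)+\frac{\big||E_k|-m\big|}{\sqrt h},\qquad
\D_k=\int_{E_k\Delta E_{k-1}}|\sd_{E_{k-1}}|\,dx,\qquad
\e_k=\|\kappa_{E_k}-\lambda_k\|_{L^1(\pa E_k)}.
\]
Comparing $E_k$ with $E_{k-1}$ gives
\begin{equation}\label{eq:diss}
\D_k\le h(f_{k-1}-f_k).
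\end{equation}
Thus $f_k$ is non-increasing and $f_k\le f_0=M$. From now on $h$ is small in terms of
$m$ and $M$, so that in particular $m/2\le|E_k|\le2m$. Then \eqref{eq:lin} yields,
for $k\ge1$,
\begin{equation}\label{eq:lambda}
|\lambda_k|+\int_{\pa E_k}|\kappa_{E_k}|\,d\Ha\le C(1+\e_k).
\end{equation}
Here and in the next three lemmas, $C$ depends only on $m$ and $M$.

The first lemma is the $L^2$ estimate of \cite{LS,MSS}, with a direct proof.

\begin{lemma}\label{lem:velocity}
For $k\ge1$ we have $\int_{\pa E_k}\sd_{E_{k-1}}^2\,d\Ha\le\frac94\D_k$.
Consequently
\begin{equation}\label{eq:eps}
h\e_k^2\le\tfrac94M(f_{k-1}-f_k).
\end{equation}
\end{lemma}

\begin{proof}
Write $F=E_k$ and $u=\sd_{E_{k-1}}$, and let $s>0$. The boundary of the competitor
$F\cap\{u\le s\}$ lies in $(\pa F\cap\{u\le s\})\cup(F\cap\{u=s\})$. By minimality,
\[
\Ha(\pa F\cap\{u>s\})\le\Ha(F\cap\{u=s\})
+\int_{F\cap\{u>s\}}\Big(\frac1{\sqrt h}-\frac uh\Big)dx.
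\]
Multiply by $2s$ and integrate over $s>0$. The coarea formula and the inequality
$z-z^2\le\frac14$ give
\[
\int_{\pa F}(u^+)^2\,d\Ha\le\int_Fu^+\Big(2+\frac u{\sqrt h}-\frac{u^2}h\Big)dx
\le\frac94\int_Fu^+\,dx.
\]
In the same way, the competitors $F\cup\{u<-s\}$ give
$\int_{\pa F}(u^-)^2\,d\Ha\le\frac94\int_{\R^2\setminus F}u^-\,dx$. The sum of the
two bounds is the first claim. Since $h\e_k=\int_{\pa F}|u|\,d\Ha$ by \eqref{eq:EL},
the second follows from the Cauchy--Schwarz inequality and \eqref{eq:diss}.
\end{proof}

The next lemma lists the properties that the two flows have in common. Part (c) is
proved by the usual splitting of \cite{ATW,LS}.

\begin{lemma}\label{lem:abc}
For $1\le j\le k$ the following hold.
\begin{enumerate}
\item[(a)] $P(E_k)\le f_k\le f_{k-1}\le M$. If $\e_k\le1$, then $|E_k|=m$ and
$f_k=P(E_k)$.
\item[(b)] $h\min\{\e_k,1\}^2\le C(f_{k-1}-f_k)$.
\item[(c)] $|E_j\Delta E_k|^4\le C(k-j)h\,(f_j-f_k)$.
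\end{enumerate}
\end{lemma}

\begin{proof}
If $\e_k\le1$, then $|\lambda_k|\le C<h^{-1/2}$ by \eqref{eq:lambda}, so $|E_k|=m$ by
\eqref{eq:EL}. This proves (a), and (b) is contained in \eqref{eq:eps}.

For (c), let $i\ge1$ and $0<\ell\le\sqrt h$. The set $\{|\sd_{E_i}|<\ell\}$ is covered
by the map $(x,s)\mapsto x+s\nu(x)$ on $\pa E_i\times(-\ell,\ell)$, whose Jacobian is
$|1+s\kappa|$. Its area is therefore at most $2M\ell+\ell^2\int_{\pa E_i}|\kappa|$.
This is at most $C\ell$ by \eqref{eq:lambda}, because $\e_i\le C/\sqrt h$ by
\eqref{eq:eps}. Hence $|E_{i+1}\Delta E_i|\le C\ell+\D_{i+1}/\ell$, and by
\eqref{eq:diss}
\[
|E_j\Delta E_k|\le C(k-j)\ell+h(f_j-f_k)/\ell .
\]
Take $\ell^2=h(f_j-f_k)/(M(k-j))$, or let $\ell\to0$ if $f_j=f_k$. We obtain
$|E_j\Delta E_k|^2\le C(k-j)h(f_j-f_k)$, which implies (c) since
$|E_j\Delta E_k|\le4m$.
\end{proof}

The third lemma is needed only for the Hausdorff estimate. It is a barrier argument
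of the kind used in \cite{MSS} and \cite[Lemma 4.3]{JN}.

\begin{lemma}\label{lem:barrier}
Let $0\le j<k$ and $\theta=(k-j)h$. Then $|\sd_{E_j}|\le C(\sqrt\theta+\theta)$ on
$E_j\Delta E_k$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that, for either choice of sign and every $i\ge1$,
\begin{equation}\label{eq:onestep}
\pm\sd_{E_i}(y)\ge\pm\sd_{E_{i-1}}(y)-4\sqrt h
\qquad\text{whenever the right-hand side is positive.}
\end{equation}
Suppose that $\sd_{E_{i-1}}(z)>4\sqrt h$, and let $B=D_{2\sqrt h}(z)$. By the
isoperimetric inequality, $P(G)\ge|G|/\sqrt h$ for all $G\subset B$, with equality
for $G=B$. Therefore
\[
P(E_i\setminus B)-P(E_i)\le P(B)-P(B\setminus E_i)\le|E_i\cap B|/\sqrt h .
\]
Comparing $E_i$ with $E_i\setminus B$, we get
$\int_{E_i\cap B}\sd_{E_{i-1}}\le2\sqrt h\,|E_i\cap B|$. The integrand exceeds
$2\sqrt h$, so $E_i\cap B=\emptyset$. Likewise, if $\sd_{E_{i-1}}(z)<-4\sqrt h$, the
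competitor $E_i\cup B$ shows that $B\subset E_i$. Applying this to all $z$ with
$|z-y|<|\sd_{E_{i-1}}(y)|-4\sqrt h$ proves \eqref{eq:onestep}.

\textbf{Step 2.} By \eqref{eq:eps} we have $\sum_ih\e_i^2\le C$. Hence, by
\eqref{eq:lambda} and the Cauchy--Schwarz inequality,
\[
\Lambda:=\sum_{i=j+1}^kh|\lambda_i|\le C(\theta+\sqrt\theta).
\]
Fix $y$ with $|\sd_{E_j}(y)|>\Lambda+6\sqrt\theta$, and put $R_i=\pm\sd_{E_i}(y)$,
with the sign for which $R_j>0$. We show by induction that $R_i>5\sqrt\theta$ for
$j\le i\le k$. This implies $y\notin E_j\Delta E_k$, as required.

Assume the bound up to $i-1$. Then $R_i>\sqrt\theta$ by \eqref{eq:onestep}. The disk
$D_{R_i}(y)$ touches $\pa E_i$ at some point $x$, and there
$\pm\kappa_{E_i}(x)\ge-1/R_i$. By \eqref{eq:EL},
\[
R_{i-1}-R_i\le\pm\sd_{E_{i-1}}(x)=\pm h\big(\lambda_i-\kappa_{E_i}(x)\big)
\le h|\lambda_i|+h/\sqrt\theta .
\]
Adding this to the same inequalities for the previous indices, we find
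$R_i\ge R_j-\Lambda-\sqrt\theta>5\sqrt\theta$.
\end{proof}

The last lemma is a localized form of \cite[Lemma 3.2]{JMPS}. It is also proved by
calibration, but we simply cut the field off near the points of tangency.

\begin{lemma}\label{lem:calibration}
Let $F$ be a finite union of disjoint disks $D_r(x_i)$, and let
$I_\sigma=\{\dist(\cdot,\pa F)<\sigma\}$. There is $C=C(F)$ such that, for all
sufficiently small $\sigma>0$ and all sets $E$ of finite perimeter,
\[
P(E;I_\sigma)\ge P(F)-C\sqrt\sigma-\frac C\sigma|E\Delta F| .
\]
\end{lemma}

\begin{proof}
Let $\rho_i=\dist(\cdot,\pa D_r(x_i))$, and define
\[
\psi_i=\min\Big\{\Big(1-\frac{\rho_i}\sigma\Big)^+,\
\min_{j\ne i}\Big(\frac{\rho_j}\sigma-1\Big)^+\Big\},
\qquad X=\sum_i\psi_i\,\frac{x-x_i}{|x-x_i|}.
\]
The sets $\{\psi_i>0\}$ are disjoint and contained in $I_\sigma$. So $X$ is a
Lipschitz field with $|X|\le\chi_{I_\sigma}$ and $|\dive X|\le C/\sigma$. On
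$\pa D_r(x_i)$ we have $X\cdot\nu_F=\psi_i\ge0$, and $\psi_i=1$ unless
$\rho_j<2\sigma$ for some $j\ne i$. A point $x\in\pa D_r(x_i)$ at angle $\alpha$ from
the direction of $x_j$ satisfies $|x-x_j|^2\ge r^2+4r^2(1-\cos\alpha)$. The
exceptional arcs therefore have total length at most $C\sqrt\sigma$, and
\[
P(E;I_\sigma)\ge\int_E\dive X\ge\int_F\dive X-\frac C\sigma|E\Delta F|
\ge P(F)-C\sqrt\sigma-\frac C\sigma|E\Delta F|.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:MCF}}]
We write $h=h_n$ and $k(t)=\lfloor t/h\rfloor$, leaving the dependence on $n$
implicit. Constants may now depend on the flat flow, but not on $n$ or $t$. By Helly's
theorem we may assume that $f_{k(t)}\to f(t)$ for every $t\ge0$, where $f$ is
non-increasing.

\medskip
\textbf{Step 1.} \emph{Decay of the energy.} Let $g(p)=\min_{d\ge1}|p-P_d|$. Then
\[
g(f_k)\le M\min\{\e_k,1\}^2\qquad\text{for every }k\ge1 .
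\]
Indeed, for $\e_k\le1$ this follows from Lemma~\ref{lem:abc}(a) and \eqref{eq:alex}.
For $\e_k>1$ it holds because $f_k$ and $P_1$ both lie in $[0,M]$. We combine this with
Lemma~\ref{lem:abc}(b), sum over $k(s)<k\le k(t)$ and let $n\to\infty$, to get
\begin{equation}\label{eq:ode}
\int_s^tg(f(\xi))\,d\xi\le C_0\big(f(s)-f(t)\big)\qquad\text{for }0\le s<t.
\end{equation}
Thus $g\circ f$ is integrable on $(0,\infty)$, and so $f$ decreases to a zero $P_d$ of
$g$. For large $s$ we then have $g(f(s))=f(s)-P_d$, and \eqref{eq:ode} with
$t=s+2C_0$ gives $f(s+2C_0)-P_d\le\frac12(f(s)-P_d)$. Hence $f-P_d$ decays
exponentially.

By Lemma~\ref{lem:abc}(c), $|E(s)\Delta E(t)|^4\le C(f(s)-P_d)$ for
$0<s\le t\le s+1$. Summing a geometric series, we obtain a set $E_\infty$ of area $m$
such that
\begin{equation}\label{eq:decay}
0\le f(t)-P_d\le Ce^{-t/C},\qquad|E(t)\Delta E_\infty|\le Ce^{-t/C}
\qquad\text{for all }t\ge0.
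\end{equation}

\medskip
\textbf{Step 2.} \emph{A good discrete time.} We claim that there is a function
$\delta=\delta(t)=Ce^{-t/C}$ with the following property. For every large $t$ and
every $n\ge n(t)$ there is an index $1\le j\le k(t)$ such that
\begin{equation}\label{eq:good}
|E_j|=m,\qquad(k(t)-j)h+\e_j+|P(E_j)-P_d|+|E_j\Delta E_\infty|\le\delta .
\end{equation}
By \eqref{eq:decay} we can choose $\eta=Ce^{-t/C}$ with $f(t-1)-P_d<\eta^3$, and
$\eta<1$ for large $t$. For large $n$, monotonicity gives $|f_i-P_d|<\eta^3$ for all
$k(t-1)\le i\le k(t)$. Sum Lemma~\ref{lem:abc}(b) over the indices
$k(t-\eta)<i\le k(t)$, of which there are at least $\eta/(2h)$. One of them, say $j$,
must satisfy $\min\{\e_j,1\}\le C\eta$. For large $t$ this means $\e_j\le C\eta<1$.
Then Lemma~\ref{lem:abc}(a) gives $|E_j|=m$ and $|P(E_j)-P_d|<\eta^3$, and
Lemma~\ref{lem:abc}(c) gives $|E_j\Delta E_{k(t)}|\le C\eta$. Since
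$E_{k(t)}\to E(t)$, the claim follows from \eqref{eq:decay}. We may also assume that
$\delta$ bounds both quantities in \eqref{eq:decay}.

\medskip
\textbf{Step 3.} \emph{The limit set.} Define $r$ by $d\pi r^2=m$. Take a sequence of
times $t\to\infty$, with $n=n(t)$, and apply Proposition~\ref{prop:geo} to the
corresponding sets $E_j$. By \eqref{eq:good}, \eqref{eq:lin} and \eqref{eq:quad}, we
have $\lambda_j\to P_d/(2m)=1/r$, and eventually $N=d$. So $E_j$ is covered by $d$
disks whose radii tend to $r$.

The sum of the areas of these disks tends to $m=|E_j|$. Hence their union, like $E_j$,
converges to $E_\infty$ in $L^1$. In particular no centre escapes to infinity. Passing
to a subsequence, we conclude that $E_\infty=\bigcup_{i=1}^dD_r(x_i)$ up to a null
set, and we use this representative from now on. The disks are disjoint because
$|E_\infty|=d\pi r^2$. In particular $P(E_\infty)=P_d$.

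\medskip
\textbf{Step 4.} \emph{The perimeters.} By lower semicontinuity,
$P(E(t))\le f(t)\le P_d+\delta$. Lemma~\ref{lem:calibration}, with $F=E_\infty$ and
$\sigma=\delta^{2/3}$, gives $P(E(t))\ge P_d-C\delta^{1/3}$ for large $t$. Since
$P(E(t))\le M$ at all times, it follows that $|P(E(t))-P_d|\le Ce^{-t/C}$ for all
$t\ge0$.

\medskip
\textbf{Step 5.} \emph{The Hausdorff estimate.} Let $t$ be large, let $n\ge n(t)$, and
let $j$ be as in \eqref{eq:good}. Lemma~\ref{lem:calibration}, with the same $F$ and
$\sigma$, now gives
\[
\Ha(\pa E_j\setminus I_\sigma)=P(E_j)-P(E_j;I_\sigma)\le C\delta^{1/3}.
\]
By Proposition~\ref{prop:geo}, every component of $\pa E_j$ has length at least $m/M$.
It therefore meets $I_\sigma$, and stays within distance $C\delta^{1/3}$ of
$I_\sigma$. By Lemma~\ref{lem:barrier} and $(k(t)-j)h\le\delta$, we deduce that
\[
\pa E_j\cup\big(E_j\Delta E_{k(t)}\big)\subset I_\rho,\qquad\rho=C\delta^{1/3}.
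\]
If $y\notin I_{\rho+\sqrt\delta}$, the disk $D_{\sqrt\delta}(y)$ meets neither
$\pa E_j$ nor $\pa E_\infty$. So it is either contained in $E_j\Delta E_\infty$ or
disjoint from it, and the first case is excluded by
$|E_j\Delta E_\infty|\le\delta<\pi\delta$. Thus
$E_{k(t)}\Delta E_\infty\subset I_{\rho+\sqrt\delta}$.

Letting $n\to\infty$, we see that $E(t)$ and $E_\infty$ agree almost everywhere, and
hence everywhere, in the open set $\{\dist(\cdot,\pa E_\infty)>\rho+\sqrt\delta\}$.
This is the required estimate for large $t$. On bounded time intervals the sets $E(t)$
are uniformly bounded, by Lemma~\ref{lem:barrier} with $j=0$, and it suffices to
enlarge $C$.
\end{proof}

\section{Asymptotics of the Mullins--Sekerka flow}\label{sec:4}

In this section $P$ is the perimeter in $\T^2$. Let $E_0=E(0)$, $m=|E_0|$ and
$M=P(E_0)<2$. Given $h>0$, the set $E_k$ is a minimizer of
\[
F\longmapsto P(F)+\frac h2\int_{\T^2}|\nabla U_F|^2\,dx\qquad\text{subject to }|F|=m,
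\]
where $U_F$ is the solution with zero mean of
$-\Delta U_F=(\chi_F-\chi_{E_{k-1}})/h$. Minimizers exist \cite{LS,Rog}. By standard
regularity theory (see for instance \cite[Theorem 2.8]{AFM}) they are of class $C^2$,
the potential $U_k=U_{E_k}$ is of class $C^1$, and
\begin{equation}\label{eq:EL2}
U_k=\lambda_k-\kappa_{E_k}\qquad\text{on }\pa E_k
\end{equation}
for some $\lambda_k\in\R$. Flat flows and the numbers $\e_k$ are defined as before,
and we set $f_k=P(E_k)$. Comparing $E_k$ with $E_{k-1}$ gives
\begin{equation}\label{eq:diss2}
h\|\nabla U_k\|_{L^2}^2\le2(f_{k-1}-f_k).
\end{equation}
The scheme is invariant under taking complements, so we may assume that $m\le\frac12$.

As in \cite{JMPS}, the bound on the perimeter reduces the geometry to that of the
plane.

\begin{lemma}\label{lem:torus}
Let $E\subset\T^2$ be an open set of class $C^2$ with $0<|E|\le\frac12$ and $P(E)<2$.
Then every component of $\pa E$ lifts to a Jordan curve in $\R^2$ of diameter less than
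$1$. Moreover $4\pi|E|\le P(E)^2$, and Proposition~\ref{prop:geo} and \eqref{eq:alex}
hold for $E$.
\end{lemma}

\begin{proof}
Orient the components $\Gamma_i$ with $E$ on their left. The vectors
$\int_{\Gamma_i}\tau$ lie in $\Z^2$, and they add up to zero by the divergence theorem.
If one of them were nonzero, then so would be a second one, and we would have
$P(E)\ge2$. Hence each $\Gamma_i$ lifts to a Jordan curve, of diameter at most
$L_i/2<1$. The region it encloses projects injectively onto a set $F_i\subset\T^2$.

Define $n_i$ as in Section~\ref{sec:2}. The function $\chi_E-\sum_in_i\chi_{F_i}$ has
zero gradient, so it is an integer constant. Since
$\sum_i|F_i|\le P(E)^2/(4\pi)<1/\pi$, its integral has modulus less than
$\frac12+\frac1\pi<1$. Thus \eqref{eq:decomp} holds, and $4\pi|E|\le P(E)^2$. The
proofs in Section~\ref{sec:2} use only these two facts and computations on individual
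curves, which we carry out on the lifts.
\end{proof}

In particular \eqref{eq:lambda} remains valid.

\begin{lemma}\label{lem:abc2}
The Mullins--Sekerka scheme satisfies \textup{(a)}, \textup{(b)} and \textup{(c)} of
Lemma~\ref{lem:abc}.
\end{lemma}

\begin{proof}
Property (a) is immediate from \eqref{eq:diss2} and the area constraint.

For (b), note that each component of $\pa E_k$ has $\int|\kappa|\ge2\pi$. We can
therefore cut $\pa E_k$ into at most $3\int_{\pa E_k}|\kappa|$ arcs $\gamma$ with
$\int_\gamma|\kappa|\le\frac12$. On such an arc one component of the tangent, say the
first, has modulus at least $\frac1{\sqrt2}-\frac12>\frac15$ throughout. So $\gamma$
is a graph over an interval of length less than $1$, and
\[
\int_\gamma|U_k|\,d\Ha\le5\int_0^1\max_{x_2}|U_k(x_1,x_2)|\,dx_1
\le5\int_{\T^2}\big(|U_k|+|\nabla U_k|\big)\,dx\le C\|\nabla U_k\|_{L^2}
\]
by the Poincar\'e inequality. Summing over the arcs and using \eqref{eq:EL2} and
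\eqref{eq:lambda}, we get $\e_k\le C(1+\e_k)\|\nabla U_k\|_{L^2}$. Hence
$\min\{\e_k,1\}\le C\|\nabla U_k\|_{L^2}$, and (b) follows from \eqref{eq:diss2}.

For (c) we use the interpolation argument of \cite{LS}. The function
$\varphi=\chi_{E_k}-\chi_{E_j}$ equals $-\Delta W$, where $W=h\sum_{i=j+1}^kU_i$. By
\eqref{eq:diss2} and the Cauchy--Schwarz inequality,
$\|\nabla W\|_{L^2}^2\le2(k-j)h(f_j-f_k)$. Let $\varphi_\rho$ be the mollification at
scale $\rho>0$ of the periodic function $\varphi$. Then
$\|\varphi-\varphi_\rho\|_{L^1}\le2M\rho$ and $|\nabla\varphi_\rho|\le C/\rho$, so that
\[
|E_j\Delta E_k|=\int_{\T^2}\varphi(\varphi-\varphi_\rho)\,dx
+\int_{\T^2}\nabla W\cdot\nabla\varphi_\rho\,dx
\le2M\rho+\frac C\rho\|\nabla W\|_{L^2}.
\]
Optimizing in $\rho$ gives (c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:MS}}]
Steps 1--4 of the proof of Theorem~\ref{thm:MCF} use the scheme only through (a), (b)
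and (c), which hold by Lemma~\ref{lem:abc2}. The facts they need from
Section~\ref{sec:2}, including $P_1\le M$, hold by Lemma~\ref{lem:torus}. Finally,
$2\pi r\le P_d\le M<2$ gives $r<\frac12$. Disks of radius close to $r$ are therefore
embedded in $\T^2$, and Lemma~\ref{lem:calibration} holds with the same proof. The four
steps thus apply unchanged and prove the theorem for $m\le\frac12$. The case
$m>\frac12$ follows by taking complements.
\end{proof}

\end{document}
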